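# A short proof of microlocal well-posedness for the solid–fluid transmission problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eptaminitakis and Stefanov proved that the transmission problem between an isotropic elastic solid and an inviscid fluid is microlocally well posed away from glancing rays, and that it always carries Scholte surface waves. We give a short proof. One sign observation replaces their case analysis, convexity gives the Scholte speed, and a change of unknowns reduces the justification of the parametrix to ordinary Neumann regularity. We also reprove their recovery of the fluid speed from boundary measurements.

## 1. The theorem

### The model

Let $M\subset\mathbb R^3$ be a smooth bounded domain with a metric $g$. A fluid fills a smooth domain $M^-\Subset M$, and a solid fills $M^+=M\setminus\overline{M^-}$. Put $\Gamma=\partial M^-$, and let $\nu$ be the outer unit normal of $M^+$. The solid coefficients $\rho,\lambda,\mu$ and the fluid coefficients $\rho_f,\lambda_f$ are smooth and positive. "Smooth" always means smooth up to $\Gamma$ and $\partial M$. Write
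$$\sigma(u)=\lambda(\operatorname{div}u)g^{-1}+2\mu\,d^su,\qquad Eu=\operatorname{div}\sigma(u),\qquad Nu=\sigma(u)\nu,$$
$$c_s^2=\mu/\rho,\qquad c_p^2=(\lambda+2\mu)/\rho,\qquad c_f^2=\lambda_f/\rho_f,$$
where $d^s$ is the symmetrized covariant derivative. The system of [ES] is
$$\begin{aligned}
&u_t=w,\quad \rho w_t=Eu &&\text{in }M^+,\\
&\rho_fv_t=-\nabla p,\quad p_t=-\lambda_f\operatorname{div}v&&\text{in }M^-,\\
&w\cdot\nu=v\cdot\nu,\quad Nu=-p\nu&&\text{on }\Gamma,\\
&Nu=0&&\text{on }\partial M.
\end{aligned}\tag{1}$$
Their solutions $(u,w,p,v)$ are continuous in $t$ with values in $H^2\times H^1\times H^1\times H(\operatorname{div})$.

Differentiating in $t$ shows that $U=(w,p)$ solves the following system with $F=0$:
$$\begin{aligned}
&\rho w_{tt}-Ew=F_1&&\text{in }M^+,\\
&\lambda_f^{-1}p_{tt}-\operatorname{div}(\rho_f^{-1}\nabla p)=F_2&&\text{in }M^-,\\
&Nw+p_t\nu=F_3,\quad \rho_f^{-1}\partial_\nu p+w_t\cdot\nu=F_4&&\text{on }\Gamma,\\
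&Nw=F_5&&\text{on }\partial M.
\end{aligned}\tag{2}$$
Nothing is lost in passing to (2). We have $u=u_0+\int_0^tw$ and $v=v_0-\rho_f^{-1}\int_0^t\nabla p$, so a smooth error in $U$ gives a smooth error in all four unknowns. Conversely, a solution of (2) with $F=0$ gives the solution $(w,w_t,p_t,-\rho_f^{-1}\nabla p)$ of (1).

Call a distribution $U$ *admissible* if $\int\psi(t)U\,dt$ is smooth for every test function $\psi$. We will see that the solutions above are admissible, and so are the parametrices.

### Waves

Let $Y=\mathbb R\times\Gamma$. Write $\zeta=(t,x;\tau,\eta)\in T^*Y\setminus0$ and $k=|\eta|$. The nonglancing covectors with $\tau\ne0$ form the set
$$\Omega=\{\tau\neq0,\ \tau^2\neq c_j^2k^2\text{ for }j=s,p,f\}.$$
On $\Omega$ define $\xi_j$ by
$$\xi_j^2=\tau^2/c_j^2-k^2,\qquad\text{with either }\tau\xi_j<0\text{ or }\xi_j\in i\mathbb R_+.\tag{3}$$
Mode $j$ *propagates* at $\zeta$ if $\xi_j$ is real.

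On either side of $\Gamma$, let $r\ge0$ be the distance to $\Gamma$. Section 3 constructs waves modelled on $e^{\pm ir\xi_j}h$, with *amplitude* $h\in\mathcal D'(Y)$.

- The sign $+$ gives the *outgoing* waves. These include the evanescent ones.
- The sign $-$, for propagating modes only, gives the *incoming* waves.

The amplitude of a wave and its Dirichlet data on $Y$ determine each other microlocally.

For $h\in\mathcal D'(Y)$, "$h\equiv0$ at $\zeta$" means $\zeta\notin\operatorname{WF}(h)$. For a smooth family $z(r)\in\mathcal D'(Y)$, it means that $Qz$ is jointly smooth for small $r\geq0$, for some $Q\in\Psi^0(Y)$ elliptic at $\zeta$.

**Theorem.** There is a smooth function $c_{Sc}$ on $\Gamma$, with $0<c_{Sc}<\min(c_s,c_f)$, such that the following holds with $\Sigma=\{|\tau|=c_{Sc}k\}$.

**(a) Decomposition.** At each $\zeta\in\Omega$, every admissible solution of the first two equations of (2), with $F_1,F_2$ smooth near $\Gamma$, is a sum of incoming and outgoing waves. The amplitudes $h^{in},h^{out}$ are unique at $\zeta$.

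**(b) Well-posedness.** Near each $\zeta\in\Omega\setminus\Sigma$ there is a matrix operator $\mathcal R\in\Psi^0(Y)$ such that the transmission conditions $F_3\equiv F_4\equiv0$ hold at $\zeta$ if and only if $h^{out}\equiv\mathcal Rh^{in}$ at $\zeta$. No mode propagates on $\Sigma$, so this covers all nonglancing incoming waves.

**(c) Scholte waves.** Fix a bounded open interval $I\ni t_0$, a sign $\pm$, and $q_0\in\mathcal D'(\Gamma)$. There is a solution of (2) on $I$ with $F=0$ such that:

- it is smooth off $\Gamma$;
- $p|_{\{t_0\}\times\Gamma}=q_0$ modulo $C^\infty$;
- $\operatorname{WF}(p|_Y)$ is the union of the null bicharacteristics of $\tau\mp c_{Sc}k$ issuing from $\operatorname{WF}(q_0)$.

For $t>t_0$, modulo a smooth function, this wave can also be produced from rest by a source on the interface.

**(d) Justification.** An admissible solution of (2) with smooth $F$ that is smooth on some open time interval is smooth throughout its interval of definition. Hence a parametrix that initially agrees with a solution modulo $C^\infty$ continues to do so.

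Parts (a)–(c) are the precise content of the main theorem, [ES, Theorem 1], and (d) is the justification in [ES, §6]. Their integral condition on the initial data is not needed.

### Previous work and what is new

I know of no proof of the theorem other than that of [ES]. Solid–solid interfaces are treated by Stefanov, Uhlmann and Vasy [SUV2] and by Hansen [Ha]. The microlocal view of surface waves is due to Taylor [T2]; see also Zhang [Zh]. For constant coefficients, the Scholte root was studied by Ansell [An], by Barnett, Gavazza and Lothe [BGL] using surface impedance, and by Vinh [Vi] using complex analysis.

The proof below makes three simplifications.

1. **Regularity.** [ES] use the fluid displacement, whose spatial operator is not elliptic. They must identify a Friedrichs domain and prove new regularity estimates for it (their §3 and Appendix B). In (2) both spatial operators are elliptic, and the coupling contains no spatial derivative. Lemma 1 replaces that analysis.
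2. **Ellipticity.** [ES] set up and analyse a separate system in each of six regions. We divide their determinant by $\xi_p\xi_f$. The three resulting terms have real parts of one sign, which settles five regions at once.
3. **The Scholte root.** In the sixth region the same three terms are convex in the squared speed. This proves that the root exists and is unique and simple. [ES] take the root from [An].

The antisymmetric coupling in (2) is that of the classical potential formulation [Ev], and Galerkin arguments for such systems are standard; see for example [LZ]. Section 3 is Taylor's decoupling method [T1], which replaces the elastic potentials and complex phases of [ES].

### Standard tools

Apart from the pseudodifferential calculus, the proof of the theorem uses only the following textbook facts.

**(N)** Korn's inequality, and Neumann regularity [Mc, Theorem 4.18]. If $m\ge1$ and $w\in H^1$ satisfies weakly $Ew\in H^{m-1}$ and $Nw\in H^{m-1/2}$, then $w\in H^{m+1}$, with the corresponding estimate. The same holds for $\operatorname{div}\rho_f^{-1}\nabla$.

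**(P)** Propagators [T3, Ch. VIII; Tr, Ch. III]. Let $H(r)$ be a smooth family of classical first-order systems on a closed manifold, with principal symbol $\xi\,\mathrm{Id}$. Consider $D_rz=Hz$, where $D_r=-i\partial_r$.

- If $\xi$ is real, the propagator $G(r,r')$ is an elliptic Fourier integral operator. The wave front set of a solution is the union of the bicharacteristics issuing from that of its initial value.
- If $\operatorname{Im}\xi>0$, the propagator exists for $r\ge r'$ and is smoothing for $r>r'$. It and each of its derivatives in $(r,r')$ form bounded families of pseudodifferential operators.

## 2. Smooth errors: proof of (d)

Let $\mathcal V=H^1(M^+)\times H^1(M^-)$. In this section we may take all functions real. Testing (2) with $\Phi=(w',p')\in\mathcal V$ gives
$$\mathfrak m(U_{tt},\Phi)+\mathfrak b(U_t,\Phi)+\mathfrak a(U,\Phi)=\langle F,\Phi\rangle,\tag{4}$$
where $F(t)\in\mathcal V^*$ collects the five sources and
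$$\mathfrak m(U,\Phi)=\int_{M^+}\rho\,w\cdot w'+\int_{M^-}\lambda_f^{-1}pp',\qquad
\mathfrak b(U,\Phi)=\int_\Gamma(p\,w'-p'w)\cdot\nu,$$
$$\mathfrak a(U,\Phi)=\int_{M^+}\sigma(w)\cdot d^sw'+\int_{M^-}\rho_f^{-1}\nabla p\cdot\nabla p'.$$

**Lemma 1.** Let $F$ be smooth.

(i) Every solution of (4) that is $C^\infty$ in $t$ with values in $\mathcal V$ is smooth.

(ii) If $F=0$ for $t<t_0$, there is exactly one admissible solution vanishing for $t<t_0$, and it is smooth.

*Proof.* (i) Suppose that $U\in C^\infty_tH^m$ with $m\ge1$. Move all time derivatives in (2) to the right. This leaves two separate Neumann problems, with interior data in $C_t^\infty H^{m}$ and boundary data in $C_t^\infty H^{m-1/2}$. By (N), $U\in C_t^\infty H^{m+1}$. Induct on $m$.

(ii) Let $U\in C^\infty_t\mathcal V$ solve (4) and vanish for $t<t_0$. By Korn's inequality,
$$e=\mathfrak m(U_t,U_t)+\mathfrak a(U,U)+\mathfrak m(U,U)$$
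is comparable to $\|U_t\|_{L^2}^2+\|U\|_{\mathcal V}^2$. Since $\mathfrak b$ is antisymmetric, $e'=2\langle F,U_t\rangle+2\mathfrak m(U,U_t)$. Integrate in $t$, integrate the first term by parts, and apply Gronwall's inequality. This gives
$$\sup_{[t_0,t_1]}e\le C\|F\|^2_{C^1([t_0,t_1];\mathcal V^*)}.\tag{5}$$

The same estimate holds for the Galerkin approximations of (4). It also holds for their $j$-th time derivatives, with $\partial_t^jF$ in place of $F$. A weak limit is therefore a solution in $C_t^\infty\mathcal V$, and it is smooth by (i).

For uniqueness, mollify the difference of two admissible solutions in $t$. The result is a smooth solution with $F=0$ that vanishes in the past, so it is zero by (5). ∎

Applying (i) to time mollifications shows that the pair $(w,p)$ of every solution of (1) is admissible.

To prove (d), multiply $U$ by a cutoff $\chi(t)$ that rises from $0$ to $1$ inside the interval where $U$ is smooth. Then $\chi U$ has smooth sources and vanishes in the past, so it is smooth by (ii). For earlier times, use the symmetry $(w,p)(t)\mapsto(w,-p)(-t)$. ∎

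## 3. Waves: proof of (a)

Fix a closed cone $K$ with compact base in one component of $\Omega$. All assertions in this section are local in $t$, so we may make $Y$ compact by giving $t$ a long period. We work in a thin collar on one side of $\Gamma$, and extend $k$ and $\xi_j$ to the level surfaces of $r$.

Choose an invertible $\Lambda\in\Psi^1(Y)$ with positive scalar principal symbol. We write symbols on the set where that symbol equals $1$, and extend them by homogeneity. For $W=(w,\Lambda^{-1}D_rw)$, the elastic equation becomes a system
$$D_rW=A(r)W,\qquad A(r)\in\Psi^1(Y).$$
The acoustic equation reduces in the same way.

Eigenvectors of the principal symbol $A_1$ correspond to plane waves. In the fluid, the eigenvalues are $\pm\xi_f$, and we take polarization $1$. In the solid, put $n=\partial_r$ and $\theta=\eta+\xi n$. The symbol of $\rho\partial_t^2-E$ is
$$(\mu\,\theta\cdot\theta-\rho\tau^2)\,\mathrm{Id}+(\lambda+\mu)\,\theta\otimes\theta,$$
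where the dot product is bilinear. Its null vectors are
$$\xi a-(\eta\cdot a)n\quad(\xi=\pm\xi_s,\ a\text{ tangential}),\qquad b\,\theta\quad(\xi=\pm\xi_p,\ b\in\mathbb C).\tag{6}$$
The four numbers $\pm\xi_s,\pm\xi_p$ are distinct on $\Omega$, so (6) gives six independent eigenvectors. Thus, on either side, $A_1=V_0\Xi V_0^{-1}$ near $K$, where $\Xi$ has the distinct scalar blocks $\pm\xi_j$.

**Lemma 2** (Taylor). There are $V(r)\in\Psi^0$ and a block diagonal $H(r)\in\Psi^1$, with principal symbols $V_0$ and $\Xi$ near $K$, such that
$$R=(D_r-A)V-V(D_r-H)$$
has order $-\infty$ near $K$.

*Proof.* Any choice with these principal symbols makes $R$ a tangential operator of order $0$. Suppose that $R$ has order $m\le0$ and principal symbol $R_m$. Add to $V$ a term with symbol $V_0X$ of order $m-1$, and add to $H$ a block diagonal term with symbol $H_m$ of order $m$. The new symbol of order $m$ is
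$$R_m+V_0\big([X,\Xi]+H_m\big).$$
Choose $H_m$ to cancel the diagonal blocks of $V_0^{-1}R_m$. Choose $X$ to cancel the other blocks, which is possible because the eigenvalues are distinct. Iterate and sum asymptotically. ∎

Extend each $\xi_j$ away from $K$ so that it stays real, or stays in $i\mathbb R_+$. Take a block of $H$ whose symbol is real or in $i\mathbb R_+$, and an amplitude $h$ in that block with $\operatorname{WF}(h)\subset K$. The *wave with amplitude $h$* is the first component of $V(r)G(r,0)h$. By Lemma 2 and (P), it has the following properties in a sufficiently thin collar.

- It solves its wave equation modulo $C^\infty$.
- For an imaginary eigenvalue, it is smooth in $r>0$.
- For a real eigenvalue $\xi$, it is singular exactly on the rays issuing from $\operatorname{WF}(h)$. On these rays $dr/dt=-c_j^2\xi/\tau$, so the names incoming and outgoing agree with (3).
- It is admissible, since integration against $\psi(t)$ is smoothing where $\tau\ne0$. Interior geometric optics waves are admissible for the same reason.
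- Its Dirichlet data are obtained from $h$ by an operator with injective principal symbol, namely the polarization.

Now let $W$ come from an admissible solution, and put $Z=V^{-1}W$, using a microlocal parametrix. At each $\zeta$ interior to $K$, every block $z$ of $Z$ satisfies $(D_r-H)z\equiv0$.

If the eigenvalue of the block is real or in $i\mathbb R_+$, Duhamel's formula and (P) give $z\equiv G(r,0)z(0)$ at $\zeta$. If it is in $-i\mathbb R_+$, solve instead from a small $r=\delta$ towards $r=0$. That propagator is smoothing, so $z\equiv0$ at $\zeta$.

Hence $W\equiv VZ$ is a sum of incoming and outgoing waves. The amplitudes are unique because $V(0)$ is elliptic. ∎

## 4. One determinant: proof of (b)

For a sum of waves, the errors in the transmission conditions are
$$(-F_3,F_4)=\big(\sigma(w)n+p_tn,\ \rho_f^{-1}\partial_rp-w_t\cdot n\big)\big|_Y=\mathcal T_{out}h^{out}+\mathcal T_{in}h^{in}.$$
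Here $\mathcal T_{out},\mathcal T_{in}\in\Psi^1(Y)$, and $\mathcal T_{out}$ is a $4\times4$ system. We show that it is elliptic off $\Sigma$. Then (b) holds with $\mathcal R=-\mathcal T_{out}^{-1}\mathcal T_{in}$.

At a given covector, choose an orthonormal tangent basis with $\eta=ke_1$, and put $\beta=\rho\tau^2-2\mu k^2$. A plane wave with polarization $\omega$ has traction
$$i\big[\lambda(\theta\cdot\omega)n+\mu\xi\omega+\mu(\omega\cdot n)\theta\big].$$
For the outgoing S and P polarizations in (6), this equals, respectively,
$$i\big[\mu\xi_s^2a_2e_2+\beta a_1e_1-2\mu k\xi_sa_1n\big]\qquad\text{and}\qquad ib\big[2\mu k\xi_pe_1+\beta n\big].$$
Let $q$ be the fluid amplitude. Order the unknowns as $(a_2,a_1,b,q)$. Order the equations as the $e_2,e_1,n$ components of $-F_3$, followed by $F_4$. The principal symbol of $\mathcal T_{out}$ is then $i$ times
$$\begin{pmatrix}
\mu\xi_s^2&0&0&0\\
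0&\beta&2\mu k\xi_p&0\\
0&-2\mu k\xi_s&\beta&\tau\\
0&\tau k&-\tau\xi_p&\xi_f/\rho_f
\end{pmatrix}.\tag{7}$$
The columns for $\mathcal T_{in}$ are those of the propagating modes, with $\xi_j$ replaced by $-\xi_j$.

Expand along the last column and use $\beta+2\mu k^2=\rho\tau^2$. The determinant of (7) is $\mu\xi_s^2\xi_p\xi_f\rho_f^{-1}\Delta$, where
$$\boxed{\ \Delta=\frac{\beta^2}{\xi_p}+4\mu^2k^2\xi_s+\frac{\rho\rho_f\tau^4}{\xi_f}.\ }\tag{8}$$

**Some mode propagates.** By (3), each term of $-\tau\Delta$ is either nonnegative or purely imaginary. If $\xi_f$ is real, the third term is positive. Otherwise $k\ne0$, and $\xi_s$ is real because $c_s<c_p$, so the second term is positive. Hence $\Delta\ne0$.

**No mode propagates.** Put $z=\tau^2/k^2$, $z_*=\min(c_s^2,c_f^2)$ and $\alpha_j=\sqrt{1-z/c_j^2}$. Then $0<z<z_*$ and $\xi_j=ik\alpha_j$. Thus $i\Delta=k^3\varphi(z)$, where
$$\varphi(z)=\frac{(2\mu-\rho z)^2}{\alpha_p}-4\mu^2\alpha_s+\frac{\rho\rho_fz^2}{\alpha_f}.$$
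All three terms are convex on $[0,z_*)$. Indeed, each $\alpha=\alpha_j$ is positive and concave, and for an affine function $l$,
$$\Big(\frac{l^2}{\alpha}\Big)''=\frac{2(l'\alpha-l\alpha')^2}{\alpha^3}-\frac{l^2\alpha''}{\alpha^2}\ge0.$$
Moreover,
$$\varphi(0)=0,\qquad\varphi'(0)=2\mu^2(c_p^{-2}-c_s^{-2})<0.$$
Finally, $\varphi>0$ near $z_*$, because there either its last term tends to $+\infty$ or its only negative term tends to $0$.

By convexity, $\varphi$ has exactly one zero $z_0$ in $(0,z_*)$, and $\varphi'(z_0)>0$. Define $c_{Sc}=\sqrt{z_0}$. It is smooth on $\Gamma$ by the implicit function theorem.

Thus, in $\Omega$, the function $\Delta$ vanishes exactly on $\Sigma$, and it vanishes there to first order. ∎

## 5. Scholte waves: proof of (c)

Let $K$ be a small closed conic neighbourhood of $\{\tau=\pm c_{Sc}k\}$ over a time interval slightly larger than $I$. There are no incoming waves on $K$. After composing with an elliptic operator of principal symbol $1$, we may take the fluid amplitude $q$ to be $p|_Y$.

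The upper left $3\times3$ block of (7) has determinant $\mu\xi_s^2\xi_p(\Delta-\rho\rho_f\tau^4/\xi_f)$, which is nonzero on $\Sigma$. The first three transmission equations therefore express the solid amplitudes as pseudodifferential operators applied to $q$.

The fourth equation becomes a scalar equation $\mathcal Pq\equiv0$, with $\mathcal P\in\Psi^1$. The principal symbol of $\mathcal P$ is $i$ times the ratio of the two determinants. By Section 4, it is an elliptic multiple of $\tau\mp c_{Sc}k$.

The usual division argument (see also [Zh]) now gives, modulo order $-\infty$ near $K$,
$$\mathcal P=J\,(D_t-B(t)).$$
Here $J\in\Psi^0(Y)$ is elliptic, and $B(t)\in\Psi^1(\Gamma)$ has principal symbol $\pm c_{Sc}k$. To see this, divide the leading symbol of the current error by the principal symbol of $J$. Write the result as its value at $\tau=\pm c_{Sc}k$ plus a multiple of $\tau\mp c_{Sc}k$. Absorb the first part in $B$ and the second in $J$, and iterate.

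Solve $D_tq=Bq$ with $q(t_0)=q_0$. By (P), $\operatorname{WF}(q)$ is the required union of bicharacteristics. Cut $q$ off outside a neighbourhood of $\overline I$, and form the evanescent waves with amplitude $q$ and the associated solid amplitudes. These waves are smooth for $r>0$, so we may also cut them off in $r$.

The result solves (2) with smooth $F$ near $\overline I$. Multiply $F$ by a time cutoff equal to $1$ on $I$ and supported where $F$ is smooth. Subtracting the smooth solution given by Lemma 1 leaves the exact solution claimed in (c).

For the last assertion, use $\chi(t)q$ in place of $q$, where $\chi=0$ for $t<t_0-\delta$ and $\chi=1$ for $t>t_0$. The waves are now smooth for $t<t_0-\delta$, and can be cut off there so that they vanish in the past. The only nonsmooth errors are $F_3,F_4$, and these are smooth outside $[t_0-\delta,t_0]$. Removing the smooth errors by Lemma 1 leaves a solution that starts from rest and is driven by an interface source near $t_0$. ∎

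This completes the proof of the theorem.

## 6. Application: the fluid speed

[ES, Theorem 2] applies the main theorem to an inverse problem. It assumes that $c_s<c_f$ on $\Gamma$, together with the following *foliation condition*.

- For each $j=s,p$, the solid is foliated from $\partial M$ to $\Gamma$ by level surfaces that are strictly convex for $c_j^{-2}g$.
- The fluid, minus one point, is foliated in the same way for $c_f^{-2}g$, starting from $\Gamma$.

A foliating function, increasing outwards, has no local maximum along a ray. Solid rays leaving $\Gamma$ therefore reach $\partial M$ without returning to $\Gamma$. By the standard nontrapping consequence of such foliations, their travel times are bounded, and so are those of fluid rays.

The data are the Neumann-to-Dirichlet map on $(0,T)$, for large $T$. This is the map $F_5\mapsto w|_{\partial M}$ of (2), because $(u,\int_0^tp)$ solves (2) when (1) is driven from rest by a traction on $\partial M$.

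[ES] quote the recovery of $\Gamma,c_s,c_p$, and of $\rho$ when $c_p\ne2c_s$, from [SUV2, Lemma 10.1]. They quote the recovery of the boundary jets from [Ra]. We do not reprove those results. The step that [ES] prove themselves is the following, and our argument avoids their control of the fluid side from the solid.

**Proposition.** Suppose two systems satisfy the assumptions above and have the same $\Gamma$, the same $c_s$, and the same jets of $\rho,\lambda,\mu$ on $\partial M$. If their Neumann-to-Dirichlet maps agree on $(0,T)$ for sufficiently large $T$, then $c_f=\tilde c_f$.

As in [ES], we use interior propagation of singularities and the following lens rigidity theorem [SUV1, Theorem 1.3]. Consider two conformal metrics on a compact manifold of dimension at least three. Suppose that they agree on the boundary, that the boundary is strictly convex for both, and that one has a strictly convex foliation as above. If their scattering relations agree, then the metrics are equal.

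*Proof.* **Step 1: exterior sources.** Extend both solids by the same coefficients to a thin collar outside $M$, in which the surfaces parallel to $\partial M$ are strictly convex for both speeds. Multiply $\rho$ by a smooth, rapidly increasing function of the distance to $M$, equal to $1$ on $M$. This preserves convexity and makes the crossing time of the collar exceed $T$. A ray leaving $M$ then neither returns nor reaches the new boundary within time $T$.

Let $F$ be a smooth source supported outside $\overline M$ and in $t>0$. Solve the first system with this source. Inside $M$, replace the solution by that of the second system with the same traction on $\partial M$. The Dirichlet data match, so the result solves the extended second system. By Lemma 1, the two systems have the same solution outside $M$ for $t<T$.

For an admissible source $F$, define $U$ by requiring $U*_t\psi$ to be the solution with source $F*_t\psi$. The same conclusion then holds.

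**Step 2: transmission does not vanish.** Let $\zeta\in\Omega$ have $k\ne0$, and suppose the S and fluid modes propagate there.

- Take an incoming S wave of amplitude $e_1$. If the outgoing $q$ were zero, rows 2 and 4 of (7) would give $a_1=-1$ and $b=0$. Row 3 would then give $4\mu k\xi_s=0$, which is false.
- Take an incoming fluid wave of amplitude $1$. If the outgoing $a_1$ were zero, row 2 would give $b=0$. Rows 3 and 4 would then give both $q=-1$ and $q=1$.

So these two entries of $\mathcal R$ are elliptic.

**Step 3: tracing rays.** Normalize $\tau=-1$ and put $\mathcal H=\{c_fk<1\}$. The S mode propagates on $\mathcal H$, since $c_s<c_f$. Following a fluid ray to its next hit defines a measure-preserving diffeomorphism $L$ of $\mathcal H$, which increases $t$ by a flight time $\ell>0$.

Call $\zeta\in\mathcal H$ *good* if all $L^j\zeta$, $j\in\mathbb Z$, lie in $\Omega\cap\{k\ne0\}$ and their times tend to $-\infty$ as $j\to-\infty$. Almost every $\zeta$ is good. For the condition on times, this follows from Poincaré recurrence for the billiard map.

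Choose a good $\zeta_1$, at a fixed time exceeding all S travel times from $\partial M$ to $\Gamma$. Excluding a further null set, we may assume that $\zeta_2=L\zeta_1$ is nonglancing for the second system, and is good for it if it lies in $\tilde{\mathcal H}$.

In the first system, take an incoming S wave polarized along $e_1$, whose amplitude has wave front set $\mathbb R_+\zeta_1$. Continue it backwards by geometric optics until it is outside $\overline M$, and cut it off there. This gives an admissible exterior source whose wave front set lies on that ray. Apply this source to both systems. By Step 1, in each system this ray is the only singular solid ray arriving transversally at $\Gamma$ before time $T$.

In either system, with its own map $L$, we have:

> (∗) If the incoming fluid wave is singular at a good $\zeta$ before time $T$, then $\zeta=L^m\zeta_1$ for some $m\ge1$.

Indeed, the outgoing fluid wave at $L^{-1}\zeta$ is then singular. Unless $L^{-1}\zeta=\zeta_1$, part (b) forces the incoming fluid wave there to be singular too. Repeating this argument, we must reach $\zeta_1$, because the solution vanishes for $t<0$.

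By (∗), no singular fluid wave arrives at $\zeta_1$ in the first system. By Step 2, the fluid ray leaving $\zeta_1$ is singular, and hence so is the S ray leaving $\zeta_2$. This S ray is the same in both systems, and it leaves $M$ before time $T$ if $T$ is large. By Step 1 it is singular in the second system too.

By (b), the second system has a singular incoming wave at $\zeta_2$, and this can only be a fluid wave. Now (∗) gives
$$L\zeta_1=\tilde L^m\zeta_1\quad\text{for some }m\ge1.$$
Thus almost every point of $\mathcal H$ lies in $\tilde{\mathcal H}$ and satisfies $\ell\ge\tilde\ell$, with equality only if $m=1$.

Exchanging the two systems gives $c_f=\tilde c_f$ on $\Gamma$ and $L=\tilde L$ almost everywhere, hence everywhere by continuity. Lens rigidity gives $c_f=\tilde c_f$ in $M^-$. ∎
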